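\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\St}{\widetilde{S}}
\DeclareMathOperator{\re}{Re}

\title{Strictly stable and uniformly invertible SBP-SAT discretizations of general initial boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear initial boundary value problems in any number of dimensions are discretized by summation-by-parts (SBP) finite differences with simultaneous approximation terms (SAT). An energy estimate does not decide whether the discretization matrix is invertible, or whether the numerical solution decays when the exact one does. We show that standard schemes of every order, with or without artificial dissipation, can grow exponentially on all fine grids for a problem whose solutions vanish in finite time.

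We then give a remedy for every stable scheme that converges at some positive rate. It is an explicit, bounded and conservative dissipation, spread over many scales, which preserves the order of accuracy. The modified scheme attains any growth rate above the true growth rate of the differential equation, uniformly in the mesh size. Under a mild spectral condition, its discretization matrix is uniformly invertible if and only if the differential operator is invertible. For exponentially stable problems, the error bounds hold for all time.
\end{abstract}

\section{Introduction}

A linear initial boundary value problem and its semi-discretization on a grid of size $h$ can be written
\begin{subequations}
\begin{align}
u_t+\Lc u&=f,\label{pde}\\
\bv_t+L\bv&=\mathbf f,\label{ode}
\end{align}
\end{subequations}
where the \emph{discretization matrix} $L$ includes the boundary treatment. In the SBP-SAT method \cite{KS,CGA,SN14,DHZ}, $L$ is designed to admit an energy estimate. This gives convergence on bounded time intervals. Steady computations, long simulations and stability studies need two further properties.
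\begin{enumerate}
\item If $\Lc$ is invertible, then $L$ should be invertible, with $L^{-1}$ bounded independently of $h$.
\item The solutions of \eqref{ode} should not grow faster, or decay slower, than those of \eqref{pde}.
\end{enumerate}

Eriksson \cite{Er} studied invertibility for the one-dimensional advection and heat equations by computing $L^{-1}$. She found energy stable schemes with singular matrices, and doubted that invertibility could be proved for more complicated problems. The related notions of nullspace consistency and the eigenvalue property are studied in \cite{SN19,RN,Li,GILO}.

The second property is called time stability or \emph{strict stability}, and SAT was introduced to obtain it \cite{CGA}. The results in \cite{CGA,Ol,AC,No} carry an energy estimate over from the differential equation to the scheme. They therefore compare the scheme with the growth rate given by the energy method. With variable coefficients, lower order terms or amplifying boundaries, that rate is usually larger than the true one, and it is often positive for problems that decay. The resulting mismatch between discrete and continuous spectra is discussed in \cite{Eri,GSH}. In control theory, uniform decay has been recovered by numerical viscosity for conservative systems with a dissipative feedback, see \cite{BIW,RTT,EZ}. The recent convergence theorems for nonlinear SBP schemes \cite{WDZ,Ra} concern bounded time intervals.

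Here we obtain both properties without assuming that $\Lc$ is dissipative, normal or elliptic. We replace $L$ by
\begin{equation}\label{Ltilde}
\Lt=L+\Psi,\qquad \Psi=\frac{\kappa}{J}\sum_{j\in\Jc}(I-P_j),
\end{equation}
where $P_j$ projects onto piecewise polynomials on boxes of size $2^{-j}$, and $\Jc$ is a set of $J$ levels. Damping alone is not enough, because it does not commute with $\Lc$ and can destroy the cancellations that make a problem stable. In \eqref{Ltilde} the damping increases by only $\kappa/J$ per level. This lets us factorize the problem, up to a small error, into $J$ operators close to the identity. To our knowledge, neither property has been proved before in this generality.

Each term of $\Psi$ is a local projection stabilization \cite{Gu,BB,Hi}, and damping only the high modes goes back to spectral viscosity \cite{Ta}. Averaging nested projections so that they almost commute with a given operator is the idea behind quasicentral approximate units \cite{Ar}. We use a one-sided version of it, which requires no dual consistency.

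Section~\ref{sec:1d} shows that standard schemes are not strictly stable. Section~\ref{sec:gen} contains the main results, Theorem~\ref{thm:inv} on invertibility and Theorem~\ref{thm:strict} on strict stability, followed by their consequences for eigenvalues and errors. Section~\ref{sec:concl} concludes, and the longer proofs are in the appendices.

\section{A hyperbolic system in one dimension}\label{sec:1d}

We begin with four waves on $0\le x\le1$, coupled at the boundaries through a gain $K>0$:
\begin{equation}\label{model}
\begin{aligned}
&u^{(i)}_t+c_iu^{(i)}_x=0,&&(c_1,c_2,c_3,c_4)=(1,2,-1,-2/3),\\
&u^{(1)}=u^{(2)}=K(u^{(3)}-u^{(4)}),&&x=0,\\
&u^{(3)}=u^{(1)},\quad u^{(4)}=u^{(2)},&&x=1.
\end{aligned}
\end{equation}
Let $g_i$ and $o_i$ be the inflow and outflow values of wave $i$. Give the first two waves the weight $e^{2\alpha x}$ and the last two the weight $e^{2\alpha(1-x)}$. The energy method then produces the boundary terms
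\begin{equation}\label{bterms}
\sum_i|c_i|\,(g_i^2-e^{2\alpha}o_i^2),
\end{equation}
which are non-positive if $e^{2\alpha}\ge9K^2+1$. Hence \eqref{model} is well-posed, and its solutions grow at most like $e^{2\alpha t}$.

In fact they do not grow at all in the long run. A signal leaving $x=0$ returns along two paths, with travel times $1+1$ and $1/2+3/2$, and the two copies cancel. The inflow at $x=0$ is therefore zero for $t>2$, and \emph{every solution vanishes for $t>4$}.

\subsection{The semi-discrete scheme}

Let $x_j=jh$, with $h=1/N$ and $0\le j\le N$. We use a $(2p,p)$ order accurate SBP operator,
\begin{equation}\label{sbp}
D_1=H^{-1}Q,\qquad Q+Q^\tr=\be_R\be_R^\tr-\be_L\be_L^\tr,
\end{equation}
where $\be_L$ and $\be_R$ are the first and last unit vectors and $H$ is positive and diagonal. In the interior, $H_{jj}=h$ and the stencil is central, of order exactly $2p$. The boundary closures have order $p\geq1$, and their entries in $Q$ and $H/h$ do not depend on $h$.

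A wave with speed $c>0$ and inflow value $g$ is approximated by
\begin{equation}\label{scheme1}
\bv_t+cD_1\bv+\nu c^{\iota}H^{-1}\Delta_r^\tr\Delta_r\bv=-cH^{-1}\be_L(v_0-g).
\end{equation}
Here $\Delta_r$ is the matrix of undivided differences of order $r\ge1$, and $\nu\ge0$ is the strength of the artificial dissipation \cite{MSN}. The exponent $\iota=0$ gives scalar dissipation and $\iota=1$ gives upwind dissipation. Waves with negative speed are treated by the mirror image of \eqref{scheme1}. The inflow values are computed from the numerical outflow values as in \eqref{model}.

\subsubsection{Stability}

Multiply each component by the square root of its weight. This changes $Q$ and $\Delta_r^\tr\Delta_r$ by banded matrices with entries of size $O(h)$. By \eqref{sbp}, the time derivative of the weighted discrete energy is then at most \eqref{bterms} plus a constant times the energy. The scheme is thus energy stable. Its penalty is the dual consistent one, see \cite{Er}.

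\subsection{The eigenvalues of the discretization matrix}

\begin{theorem}\label{thm:fail}
Fix the SBP operator and the parameters $r$, $\nu$ and $\iota$, and let $L$ be the resulting discretization matrix for \eqref{model}. For every $\Lambda>0$ there is a gain $K$ such that $-L$ has an eigenvalue with real part larger than $\Lambda$ on all sufficiently fine grids.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:fail}.
\end{proof}

In a certain range of frequencies, the scheme damps or delays the two copies of the signal differently, so they no longer cancel. Refinement moves this range but does not remove it. The example is modelled on the known sensitivity of difference equations to their delays \cite{HV,BC}.

\section{The general problem}\label{sec:gen}

Let $\Omega=[0,1]^d$, where some directions may be periodic, and let $X$ be the space of vector-valued $L^2$ functions on $\Omega$, with norm $\|\cdot\|$. The coefficients of $\Lc$ may depend on $x$ and $t$. With zero forcing and boundary data, we assume that \eqref{pde} has a strongly continuous solution operator $S(t,s)$ on $X$, for $t\ge s\ge0$. Its true growth rate is
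\[
\omega_0=\inf\Big\{\omega:\ \sup_{t\ge s}e^{-\omega(t-s)}\|S(t,s)\|<\infty\Big\}.
\]
The form of the equations and boundary conditions plays no role. For instance, a problem on several mapped blocks can be regarded as one larger system on $\Omega$.

\subsection{The semi-discrete scheme}

We use a tensor product grid with $h=1/N$, for all large $N$, and the tensor product $H$ of diagonal SBP norms. In each direction, divide $[0,1]$ into consecutive intervals whose lengths are the quadrature weights. Each node then has a cell with sides comparable to $h$, at distance $O(h)$ from the node. We identify a grid function with the function that is constant on each cell. The grid functions thereby form a subspace $X_h\subset X$, on which $\|\bv\|^2=\bv^*H\bv$. The orthogonal projection onto $X_h$ is denoted $\Pi_h$.

Let $S_h(t,s)$ and $\St_h(t,s)$ be the solution operators of \eqref{ode} with the matrices $L$ and $\Lt$, respectively. These matrices may depend continuously on $t$. Constants denoted $C$ or $C_T$ are independent of $h$, and $o(1)$ refers to $h\to0$.

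\subsubsection{Stability and convergence}

We ask only that the scheme is stable and converges at some positive rate. Below, $C_c^\infty$ denotes the smooth functions that vanish near the non-periodic boundaries, and $\|\cdot\|_m$ is the Sobolev norm of order $m$.

\begin{assumption}\label{ass}
There are constants $C_0$ and $\kappa_0$, an integer $m\geq1$ and an exponent $0<\gamma\le m$ such that
\begin{equation}\label{stab}
\|S_h(t,s)\|\le C_0e^{\kappa_0(t-s)},\qquad t\ge s,
\end{equation}
and such that, for every $T>0$ and $u\in C_c^\infty$,
\begin{equation}\label{conv}
\|S_h(t,s)\Pi_hu-S(t,s)u\|\le C_T\big(h^\gamma\|u\|_m+h\|u\|_1\big),\qquad 0\le t-s\le T.
\end{equation}
\end{assumption}

Assumption~\ref{ass} is in force from now on. By density, $S(t,s)$ also satisfies the bound in \eqref{stab}. Many problems do not lose derivatives, in the sense that
\begin{equation}\label{noloss}
\|S(t,s)u\|_1\le C_T\|u\|_1,\qquad u\in C_c^\infty,\quad 0\le t-s\le T.
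\end{equation}
This property is not required, but it allows a simpler dissipation. The three conditions are verified for symmetric hyperbolic systems in Section~\ref{sec:sym}.

\subsubsection{The dissipation}

Bisect the index range in each direction $j$ times, as evenly as possible. This groups the cells into boxes with sides comparable to $2^{-j}$. Fix a degree $q\ge0$. Let $V_j\subset X_h$ consist of the grid functions whose nodal values on each box are those of a polynomial of degree at most $q$ in each variable. Let $P_j$ be the orthogonal projection of $X$ onto $V_j$. On $X_h$, this is a least squares fit on each box, with weights $H$.

We define $\Psi$ by \eqref{Ltilde}, with $\kappa>0$ and one of the following sets of levels.
\begin{description}
\item[Case I] (if \eqref{noloss} holds). Fix $0<\theta<\theta^*<\gamma/m$. Let $\Jc$ contain all integers between $\theta\log_2N$ and $\theta^*\log_2N$.
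\item[Case II] (in general). Fix $\rho>m/\gamma$ and an integer $J$. Let $\Jc$ contain the integers $\lfloor\rho^{-b}\log_2N\rfloor$ for $b=1,\dots,J$, and put $\theta=\rho^{-J}$.
\end{description}

The matrix $H\Psi$ is symmetric and positive semi-definite, so energy estimates in the $H$-norm remain valid. Moreover $\mathbf 1^\tr H\Psi=0$, so conservation is preserved. Since $\|\Psi\|\le\kappa$, the term adds no stiffness. For fixed $q$, it can be applied in $O(N^d)$ operations by computing moments on nested boxes, as in \cite{Al}.

If $\bu$ holds the nodal values of a smooth function $u$, Taylor expansion on each box gives
\begin{equation}\label{Psiacc}
\|\Psi\bu\|\le Ch^{\theta(q+1)}\|u\|_{C^{q+1}}.
\end{equation}
Any prescribed order $k$ is therefore reached by taking $q+1\ge k/\theta$.

The next lemma says that the scheme resolves all levels in $\Jc$, and that little energy moves from a level to the finer ones. It makes no claim about the opposite direction.

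\begin{lemma}\label{lem:levels}
In both cases, $\max_{j\in\Jc}\|(I-P_j)u\|\to0$ for every $u\in X$. Furthermore, for every $T>0$,
\begin{align}
\max_{j\in\Jc}\ \sup_{0\le t-s\le T}\|(S_h(t,s)-S(t,s))P_j\|&\to0,\label{resolved}\\
\max_{i\in\Jc}\ \frac1J\sum_{j\in\Jc,\,j>i}\ \sup_{0\le t-s\le T}\|(I-P_j)S(t,s)P_i\|&\to0.\label{leak}
\end{align}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:levels}.
\end{proof}

\subsection{The inverse of the discretization matrix}

Number the projections $P_{(1)},\dots,P_{(J)}$ from the coarsest to the finest, and put
\[
\delta=\kappa/J,\qquad F=\kappa I-\Psi=\delta\sum_{b=1}^JP_{(b)}.
\]
For a time-independent scheme and $\kappa>\kappa_0$, the matrix $R_h=(L+\kappa)^{-1}$ is uniformly bounded by \eqref{stab}, and
\begin{equation}\label{woodbury}
\Lt=(L+\kappa)(I-R_hF).
\end{equation}
By \eqref{resolved}, $R_hF$ is close to $(\Lc+\kappa)^{-1}F$. The problem is thus to invert an operator that contains only the continuous resolvent. We do this in a form that also covers time-dependent problems.

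\begin{lemma}\label{lem:fact}
Let $Y$ be a Banach space on which $\|P_{(b)}\|\le1$ for all $b$. Let $R(\sigma)$, $0\le\sigma\le\kappa$, be operators on $Y$ with $\|R(\sigma)\|\le M$ that satisfy the resolvent identity
\[
R(\sigma)-R(\sigma')=(\sigma'-\sigma)R(\sigma')R(\sigma).
\]
Define
\begin{equation}\label{lambda}
Z_b=I-\delta R(b\delta)P_{(b)},\qquad
\lambda=\max_b\frac1J\sum_{c>b}\|(I-P_{(c)})R(b\delta)P_{(b)}\|.
\end{equation}
Then
\begin{equation}\label{factorization}
\|(I-R(\kappa)F)-Z_JZ_{J-1}\cdots Z_1\|\le\kappa^2Me^{\kappa M}\lambda.
\end{equation}
If $J\ge2\kappa M$ and $\kappa^2Me^{3\kappa M}\lambda\le1/2$, then $I-R(\kappa)F$ is invertible, and its inverse has norm at most $2e^{2\kappa M}$.
\end{lemma}

\begin{proof}
Write $R_b=R(b\delta)$, $F_b=\delta\sum_{c\ge b}P_{(c)}$ and $T_b=I-R_JF_b$. Then $T_1=I-R(\kappa)F$ and $T_{J+1}=I$. We insert the relations
\[
F_{b+1}=(J-b)\delta I-\delta\sum_{c>b}(I-P_{(c)}),\qquad R_b-(J-b)\delta R_JR_b=R_J
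\]
into the product $T_{b+1}Z_b$, and obtain
\begin{align*}
T_{b+1}Z_b&=I-R_JF_{b+1}-\delta R_bP_{(b)}+\delta R_JF_{b+1}R_bP_{(b)}\\
&=T_b-E_b,\qquad\qquad E_b=\delta^2R_J\sum_{c>b}(I-P_{(c)})R_bP_{(b)}.
\end{align*}
Iterating this identity gives
\[
T_1=Z_J\cdots Z_1+\sum_{b=1}^JE_bZ_{b-1}\cdots Z_1.
\]
Since $\|E_b\|\le\delta\kappa M\lambda$ and $\|Z_b\|\le e^{\delta M}$, the bound \eqref{factorization} follows. If $\delta M\le1/2$, then $\|Z_b^{-1}\|\le(1-\delta M)^{-1}\le e^{2\delta M}$. The inverse of $Z_J\cdots Z_1$ then has norm at most $e^{2\kappa M}$, and a Neumann series completes the proof.
\end{proof}

In the next theorem, $-\Lc$ is the generator of the semigroup $S(t)=S(t,0)$. We put $\|\Lt^{-1}\|=\infty$ if $\Lt$ is singular.

\begin{theorem}\label{thm:inv}
Let $\Lc$ and $L$ be independent of time, and let $\kappa>\kappa_0$. Assume that every point of the spectrum of $\Lc$ on $(-\infty,0]$ is an isolated eigenvalue of finite algebraic multiplicity. In Case II, let $J$ be sufficiently large, depending only on $\Lc$ and $\kappa$.

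If $\Lc$ is invertible, then $\|\Lt^{-1}\|\le C$ for all small $h$. If $\Lc$ is not invertible, then $\|\Lt^{-1}\|\to\infty$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:inv}.
\end{proof}

The spectral condition holds if $\Lc$ has compact resolvent, and also if $\omega_0<0$. When $\Lc$ is invertible, the error in a smooth steady solution is bounded by a constant times the sum of the truncation error and \eqref{Psiacc}.

\begin{remark}
The formulas in \cite{Er} require certain interior blocks of the SBP matrices to be invertible, and \cite{Er} reports a $(6,3)$ operator for which this fails. Theorem~\ref{thm:inv} places no condition on the boundary closure beyond Assumption~\ref{ass}.
\end{remark}

\subsection{Strict stability}

We now return to coefficients that may depend on time.

\begin{theorem}\label{thm:strict}
Let $\omega>\max(\omega_0,\kappa_0-\kappa)$. In Case II, let $J$ be sufficiently large, depending only on $S$, $\kappa$ and $\omega$. Then there are constants $C$ and $h_0>0$ such that
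\begin{equation}\label{strict}
\|\St_h(t,s)\|\le Ce^{\omega(t-s)}\qquad\text{for all }t\ge s\ge0\text{ and }h\le h_0.
\end{equation}
No such bound holds with $\omega<\omega_0$.
\end{theorem}

\begin{proof}
Choose $\omega'$ with $\omega_0<\omega'<\omega$, and $C_1$ with $\|S(t,s)\|\le C_1e^{\omega'(t-s)}$. Fix an initial time $s_0$. Let $Y$ be the space of bounded continuous functions from $[s_0,\infty)$ to $X$, with the supremum norm. The projections act on $Y$ pointwise in time. Define
\begin{align*}
(R(\sigma)f)(t)&=\int_{s_0}^te^{-(\omega+\sigma)(t-s)}S(t,s)f(s)\,ds,\qquad\sigma\ge0,\\
(R_hf)(t)&=\int_{s_0}^te^{-(\omega+\kappa)(t-s)}S_h(t,s)\Pi_hf(s)\,ds.
\end{align*}
The operators $R(\sigma)$ satisfy the resolvent identity, by Fubini's theorem, and $\|R(\sigma)\|\le M=C_1/(\omega-\omega')$.

Split the integrals at $t-s=T$. Since $\omega>\omega'$ and $\omega+\kappa>\kappa_0$, the parts with $t-s>T$ tend to zero as $T\to\infty$, uniformly in $h$. Lemma~\ref{lem:levels} controls the remaining parts. Hence
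\[
\|(R_h-R(\kappa))F\|\to0,\qquad\lambda\to0,
\]
uniformly in $s_0$, with $\lambda$ from \eqref{lambda}. The condition $J\ge2\kappa M$ holds for small $h$ in Case I, and is imposed in Case II. Lemma~\ref{lem:fact} and a Neumann series now give
\[
\|(I-R_hF)^{-1}\|\le4e^{2\kappa M}
\]
for all small $h$, uniformly in $s_0$.

Let $\bv(t)=e^{-\omega(t-s_0)}\St_h(t,s_0)\bv_0$. Since $\Lt=L+\kappa-F$, Duhamel's formula gives
\[
\bv=\mathbf g+R_hF\bv,\qquad\mathbf g(t)=e^{-(\omega+\kappa)(t-s_0)}S_h(t,s_0)\bv_0.
\]
This Volterra equation has only one continuous solution, so $\bv=(I-R_hF)^{-1}\mathbf g$. By \eqref{stab}, $\sup_t\|\mathbf g(t)\|\le C_0\|\bv_0\|$. This proves \eqref{strict} with $C=4C_0e^{2\kappa M}$.

Finally, $S_h\Pi_h\to S$ strongly by Assumption~\ref{ass}, and $\Psi\to0$ strongly by Lemma~\ref{lem:levels}. Duhamel's formula shows that $\St_h\Pi_h\to S$ strongly. A bound of the form \eqref{strict} is therefore inherited by $S$, which forces $\omega\ge\omega_0$.
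\end{proof}

In Case I with $\kappa\ge\kappa_0-\omega_0$, one and the same scheme satisfies \eqref{strict} for every $\omega>\omega_0$. If $\omega_0=-\infty$, any prescribed decay rate is obtained by taking $\kappa$ large. This applies to Section~\ref{sec:1d}. There, the method of characteristics gives \eqref{noloss} and the corresponding bounds on higher derivatives, and the truncation error gives \eqref{conv} with $\gamma=1/2$.

If the differential equation has unstable modes, the scheme finds these and no others.

\begin{corollary}\label{cor:eig}
Let $\Lc$ and $L$ be independent of time. Let $E$ be a projection of finite rank that commutes with $S(t)$, and suppose that $\|S(t)(I-E)\|\le Ce^{\omega't}$. Let $\omega>\max(\omega',\kappa_0-\kappa)$ be such that $-\Lc$ has no eigenvalue with real part $\omega$. In Case II, let $J$ be sufficiently large. Then the eigenvalues of $-\Lt$ in the half-plane $\re z\ge\omega$ converge to those of $-\Lc$ in that half-plane, counted with algebraic multiplicity.
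\end{corollary}

\begin{proof}
See Appendix~\ref{app:eig}.
\end{proof}

\begin{remark}\label{rem:norate}
For time-independent problems, the rate in \eqref{conv} is needed only to preserve the order of accuracy. Suppose that \eqref{stab} holds and that $S_h(t)\Pi_hu\to S(t)u$ for each $u\in X$, uniformly on bounded time intervals. By \eqref{B1} below, the unit ball of a fixed level $V_j$ lies arbitrarily close to a compact subset of $X$ for all small $h$. Given an integer $l$, we can therefore choose levels $l\le j_1<\dots<j_l$ successively, and then $h_l$, so that all norms in \eqref{resolved} and \eqref{leak} are at most $1/l$ for $T=l$ and $h\le h_l$. Let $h_l$ decrease to zero, and use these levels for $h_{l+1}<h\le h_l$. Then Lemma~\ref{lem:levels} holds and $J\to\infty$. Theorems~\ref{thm:inv} and \ref{thm:strict} and Corollary~\ref{cor:eig} thus extend to every stable and convergent scheme.
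\end{remark}

\subsection{Relations between strict stability and accuracy}

Let $u$ solve \eqref{pde}, possibly with non-zero boundary data, and assume that $\sup_t\|u(t)\|_{C^{q+1}}<\infty$. Let $\bu$ be its nodal values. For each integer $l\ge0$, let $\bv^l$ be the solution of the original scheme \eqref{ode} with $\bv^l(l)=\bu(l)$, and put
\[
\mathcal E_h=\sup_{l}\ \sup_{l\le t\le l+1}\|\bv^l(t)-\bu(t)\|.
\]
This is the error of the original scheme over one time unit. It includes any gain in order over the truncation error.

\begin{corollary}\label{cor:err}
Under the assumptions of Theorem~\ref{thm:strict}, the solution of $\bv_t+\Lt\bv=\mathbf f$ with $\bv(0)=\bu(0)$ satisfies
\[
\|\bv(t)-\bu(t)\|\le C\big(\mathcal E_h+h^{\theta(q+1)}\big)\sum_{0\le l\le t}e^{\omega l}.
\]
In particular, if $\omega_0<0$ and $\kappa>\kappa_0$, we can take $\omega<0$, and the bound is uniform for $0\le t<\infty$.
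\end{corollary}

\begin{proof}
Put $\be=\bv-\bu$. On $[l,l+1]$, the difference $\bv-\bv^l$ solves the modified scheme with initial value $\be(l)$ and forcing $-\Psi\bv^l$. This forcing has norm at most $\kappa\mathcal E_h+\|\Psi\bu\|$. By \eqref{Psiacc} and \eqref{strict},
\[
\|\be(t)-\St_h(t,l)\be(l)\|\le C\big(\mathcal E_h+h^{\theta(q+1)}\big),\qquad l\le t\le l+1.
\]
Propagating these increments with \eqref{strict} and summing gives the result.
\end{proof}

Since Theorem~\ref{thm:strict} allows time-dependent coefficients, it can be combined with Strang's linearization argument \cite{St}. Let $\bv_t+\mathcal N(\bv,t)=0$ approximate a nonlinear problem with a solution $u$ as above. Let $L(t)$ be the Jacobian of $\mathcal N$ at $\bu(t)$. We assume that, uniformly in $t$ and for $\|\be\|_\infty$ below a fixed constant,
\begin{equation}\label{nonlin}
\begin{aligned}
\|\bu_t+\mathcal N(\bu,t)\|&\le Ch^k,\\
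\|\mathcal N(\bu+\be,t)-\mathcal N(\bu,t)-L(t)\be\|&\le Ch^{-1}\|\be\|_\infty\|\be\|.
\end{aligned}
\end{equation}
The second bound holds for finite difference approximations of first order systems with smooth fluxes and stencils of fixed width.

\begin{corollary}\label{cor:nonlin}
Assume \eqref{nonlin} with $k>1+d/2$. Suppose that $L(t)$ and the linearized differential equation satisfy Assumption~\ref{ass}, with $\omega_0<0$. Choose $\Psi$ as in Theorem~\ref{thm:strict}, with $\omega<0$ and $\theta(q+1)\ge k$. Then, for small $h$, the solution of
\[
\bv_t+\mathcal N(\bv,t)+\Psi\bv=0,\qquad\bv(0)=\bu(0),
\]
exists for all time, and $\sup_{t\ge0}\|\bv(t)-\bu(t)\|\le Ch^k$.
\end{corollary}

\begin{proof}
Let $y(t)=\sup_{s\le t}\|\bv(s)-\bu(s)\|$. We have $\|\be\|_\infty\le Ch^{-d/2}\|\be\|$. As long as $h^{-d/2}y$ is small, Duhamel's formula, \eqref{Psiacc}, \eqref{strict} and \eqref{nonlin} give
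\[
y\le C_2\big(h^k+h^{-1-d/2}y^2\big),
\]
with $C_2$ independent of $t$. For small $h$ this excludes the value $y=2C_2h^k$. Since $y$ is continuous and $y(0)=0$, it stays below this value.
\end{proof}

\subsection{Symmetric hyperbolic systems}\label{sec:sym}

Let $\Lc u=\sum_{l=1}^dA_l\,\partial u/\partial x_l+A_0u$, with smooth coefficients depending on $x$, and with $A_1,\dots,A_d$ symmetric. The matrix $A_0$ is arbitrary. On a face $\Gamma$ with outward normal $\mathbf n$, put $A_{\mathbf n}=\sum_ln_lA_l$. We write the boundary condition in Friedrichs' form \cite{Fr},
\[
(B-A_{\mathbf n})u=0,\qquad B+B^\tr\ge0,
\]
where $B$ is smooth and the kernel of $B-A_{\mathbf n}$ is a smoothly varying, maximal non-negative subspace for $A_{\mathbf n}$. The SBP-SAT discretization matrix is
\begin{equation}\label{schemeD}
L=\sum_{l=1}^dA_lD_l+A_0+\frac12\sum_\Gamma H^{-1}\be_\Gamma H_\Gamma(B-A_{\mathbf n})\be_\Gamma^\tr.
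\end{equation}
Here $D_l$ is a $(2p,p)$ operator in direction $l$, the matrix $\be_\Gamma^\tr$ restricts to $\Gamma$, and $H_\Gamma$ is the quadrature on $\Gamma$.

\begin{proposition}\label{prop:sym}
Let at most one direction be non-periodic. If $A_{\mathbf n}$ is invertible on the boundary, then \eqref{schemeD} satisfies Assumption~\ref{ass} with $\gamma=p$ and $m=p+2+\lfloor d/2\rfloor$, and \eqref{noloss} holds. If $A_{\mathbf n}$ only has constant rank on the boundary, then Assumption~\ref{ass} holds with $\gamma=1$ and $m=2(p+2+\lfloor d/2\rfloor)$.
\end{proposition}

\begin{proof}
The commutators $A_lD_l-D_lA_l$ are uniformly bounded. The SBP property therefore gives
\[
\re\,\bv^*HL\bv\ge\frac12\sum_\Gamma\re\,(\be_\Gamma^\tr\bv)^*H_\Gamma B(\be_\Gamma^\tr\bv)-\kappa_0\|\bv\|^2\ge-\kappa_0\|\bv\|^2
\]
for some $\kappa_0$, and \eqref{stab} follows.

Data $u\in C_c^\infty$ satisfy all compatibility conditions. For such data, every integer $l\geq1$ and $t\le T$, the known regularity estimates are $\|S(t)u\|_l\le C_T\|u\|_l$ if $A_{\mathbf n}$ is invertible \cite{RM}, and $\|S(t)u\|_l\le C_T\|u\|_{2l}$ if it has constant rank \cite{Se}. The first of these contains \eqref{noloss}.

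Take $l=p+2+\lfloor d/2\rfloor$. The SAT vanishes on the exact solution, so by Sobolev's inequality the truncation error is at most $Ch^p\|S(t)u\|_l$. Sobolev's inequality on cubes of size $O(h)$ also shows that a function $w$ differs in $X$ from its nodal values, and from $\Pi_hw$, by at most $C(h\|w\|_1+h^l\|w\|_l)$. Together with \eqref{stab}, these bounds give \eqref{conv}.
\end{proof}

Proposition~\ref{prop:sym} covers, for example, the linearized Euler equations in a periodic channel with walls, written in symmetrizing variables. On domains with corners, the required regularity depends on the problem. Assumption~\ref{ass} must then be checked, or Remark~\ref{rem:norate} used.

\section{Conclusions}\label{sec:concl}

Energy stability, dual consistency and standard artificial dissipation do not together give an SBP-SAT scheme the correct long time behaviour. Adding the dissipation \eqref{Ltilde} does, for any stable scheme that converges at a positive rate, and without lowering the order of accuracy. Uniform invertibility, the growth rate and the unstable eigenvalues are then inherited from the differential equation. For exponentially stable problems, the error estimates hold for all time.

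The results are asymptotic. The proofs give a pessimistic threshold for $h$, and we have not tested the method numerically. The growth rate is reproduced up to $o(1)$, whereas the classical definition of strict stability asks for $O(h)$ relative to the energy estimate. Finally, the boxes used by $\Psi$ shrink with $h$ but contain a growing number of nodes. Whether a different dissipation with a stencil of fixed width can achieve the same remains open.

\appendix

\section{Proof of Theorem~\ref{thm:fail}}\label{app:fail}

\subsection{The transfer function of one wave}

Let $\tau=1/c$ be the travel time, and put $\nu_\tau=\nu\tau^{1-\iota}$. For the inflow value $g=e^{st}$, the scheme \eqref{scheme1} has the solution $e^{st}\bv$, where
\begin{equation}\label{A1}
\big(s\tau H+Q+\be_L\be_L^\tr+\nu_\tau\Delta_r^\tr\Delta_r\big)\bv=\be_L.
\end{equation}
By \eqref{sbp}, the matrix in \eqref{A1} has positive definite Hermitian part for $\re s>0$. The transfer function $\phi_\tau(s)=v_N$ is therefore holomorphic there.

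The grid function $y_j=e^{-j\zeta}$ satisfies the interior rows of \eqref{A1} if
\begin{equation}\label{A2}
s\tau h=a(\zeta)-\nu_\tau(2-2\cosh\zeta)^r.
\end{equation}
Here $a(\zeta)=\zeta+\beta\zeta^{2p+1}+\dots$, with $\beta\ne0$, is determined by the central stencil. Put $n=2p+1$ if $\nu=0$, and $n=\min(2p+1,2r)$ otherwise. For small $sh$, equation \eqref{A2} has the root
\[
\zeta=s\tau h+b\,\tau^{n'}(sh)^n+O(|sh|^{n+1}),
\]
where $b\ne0$ and $n'\in\{n,n+1\}$ do not depend on $\tau$. Explicitly, $b=-\beta$ and $n'=n$ if $n$ is odd, while $b=(-1)^r\nu$ and $n'=n+1-\iota$ if $n$ is even.

Fix $\xi>0$, and choose $\xi_h\in\pi\mathbb Z$ with $\xi_hh^{(n-1)/n}\to\xi$. Let $s=w+i\xi_h$, with $w$ in a compact subset of $\re w>0$. All estimates below are uniform in $w$. We have $|\zeta|=O(h^{1/n})$ and
\begin{equation}\label{A3}
N\zeta=s\tau+\chi\tau^{n'}+o(1),\qquad\chi=b(i\xi)^n.
\end{equation}
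In particular, $\max_j|y_j|\le C$.

Let $\mathbf d$ be the residual of $\mathbf y$ in \eqref{A1}. Since $y_0=1$, the penalty term cancels the right-hand side. Thus $\mathbf d$ is non-zero only in a fixed number of rows at each boundary, where its size is
\[
O\big(|\zeta|^n+|\zeta|^{p+1}+\nu|\zeta|^r\big)=o(h^{1/2})+\nu\,O(h^{1/2}).
\]
Here we used that $n\le2p+1$, and that $n\le2r$ if $\nu>0$. The error $\boldsymbol\varepsilon=\mathbf y-\bv$ satisfies the energy identity
\[
\mathcal A^2:=\tau\re s\,\|\boldsymbol\varepsilon\|^2+\tfrac12|\varepsilon_0|^2+\tfrac12|\varepsilon_N|^2+\nu_\tau|\Delta_r\boldsymbol\varepsilon|^2=\re\,\boldsymbol\varepsilon^*\mathbf d,
\]
where $|\cdot|$ is the Euclidean norm.

We always have $|\varepsilon_j|\le Ch^{-1/2}\mathcal A$. If $\nu>0$, this can be improved near the boundaries. On the $l$ nodes closest to a boundary, $\boldsymbol\varepsilon$ differs from a polynomial of degree less than $r$ by at most $C_l|\Delta_r\boldsymbol\varepsilon|$. The maximum of such a polynomial on these nodes is at most $Cl^{-1/2}$ times its Euclidean norm there. Hence, for every large fixed $l$ and all $j$ in the support of $\mathbf d$,
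\[
|\varepsilon_j|\le\big(Cl^{-1/2}h^{-1/2}+C_l\big)\mathcal A.
\]
Since $l$ is arbitrary, $|\varepsilon_j|=o(h^{-1/2})\mathcal A$ there. Whether or not $\nu=0$, we conclude that $\mathcal A^2\le o(1)\mathcal A$, and so $\varepsilon_N\to0$. By \eqref{A3},
\begin{equation}\label{A4}
\phi_\tau(s)=e^{-s\tau}\big(e^{-\chi\tau^{n'}}+o(1)\big).
\end{equation}

\subsection{The coupled system}

Give the first two waves the inflow value $e^{st}$, and let their outflow values drive the last two. The remaining boundary condition in \eqref{model} holds if
\begin{equation}\label{A5}
K\big(\phi_1(s)^2-\phi_{1/2}(s)\phi_{3/2}(s)\big)=1.
\end{equation}
Every root of \eqref{A5} with $\re s>0$ is therefore an eigenvalue of $-L$. We have $e^{-2s}=e^{-2w}$, so by \eqref{A4} the left-hand side converges locally uniformly to $K\Theta e^{-2w}$, where
\[
\Theta=e^{-2\chi}-e^{-((1/2)^{n'}+(3/2)^{n'})\chi}.
\]
Since $n'\ge2$, we have $(1/2)^{n'}+(3/2)^{n'}>2$, and so $\Theta\ne0$ for small $\xi$. Fix such a $\xi$, and choose $K$ with $\frac12\log(K|\Theta|)>\Lambda$. The equation $K\Theta e^{-2w}=1$ then has a root with $\re w>\Lambda$. By Hurwitz's theorem, \eqref{A5} has a root with $\re s>\Lambda$ for all small $h$.

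\section{Proof of Lemma~\ref{lem:levels}}\label{app:levels}

\subsection{Preliminaries}

We need three approximation results. First, let $u\in V_j$ and $h\le\eta\le2^{-j}$, where $2^jh$ is small. There is a function $u_\eta\in C_c^\infty$ with
\begin{equation}\label{B1}
\|u-u_\eta\|\le C(2^j\eta)^{1/2}\|u\|,\qquad\|u_\eta\|_l\le C\eta^{-l}\|u\|,\quad l=1,m.
\end{equation}
To construct it, set $u$ to zero within distance $2\eta$ of the boundary and convolve with a mollifier of radius $\eta$. The second bound is then immediate.

For the first bound, note that the number of nodes per side of a box is large. By equivalence of norms, the polynomial that defines $u$ on a box is bounded by $C$ times the root mean square of $u$ on that box, and its gradient by $C2^j$ times the same quantity. Away from the faces of the box, $u-u_\eta$ is therefore of relative size $O(2^j\eta)$. The layer of width $3\eta$ along the faces occupies a fraction $O(2^j\eta)$ of the box, and there $u$ and $u_\eta$ are bounded by the maxima on the adjacent boxes. Summing over the boxes gives \eqref{B1}.

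Second, $V_j$ contains all functions that are constant on each box. Poincar\'e's inequality gives
\begin{equation}\label{B2}
\|(I-P_j)w\|\le C2^{-j}\|w\|_1.
\end{equation}
Since $\min\Jc\to\infty$, the first claim of the lemma follows from \eqref{B2} by density.

Third, let $w\in X_{h'}$ be a grid function on a coarser grid, with $h'\ge2^{-j}$. It is constant on every box that does not meet a face of an $h'$-cell. The remaining boxes cover a fraction $O(2^{-j}/h')$ of each such cell. Hence
\begin{equation}\label{B3}
\|(I-P_j)w\|\le C(2^{-j}/h')^{1/2}\|w\|.
\end{equation}

Combining \eqref{B1} with Assumption~\ref{ass}, we obtain for $u\in V_j$, any mesh size $h'$ and $0\le t-s\le T$,
\begin{equation}\label{B4}
\|S_{h'}(t,s)\Pi_{h'}u-S(t,s)u\|\le C_T\Big((2^j\eta)^{1/2}+\frac{(h')^\gamma}{\eta^m}+\frac{h'}{\eta}\Big)\|u\|.
\end{equation}

\subsection{Confirmation of \eqref{resolved} and \eqref{leak}}

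In both cases there is an exponent $\vartheta<\gamma/m\le1$ such that $2^{-j}\ge h^\vartheta$ for all $j\in\Jc$. In \eqref{B4}, take $h'=h$ and $\eta=h^{\vartheta'}$, with $\vartheta<\vartheta'<\gamma/m$. All three terms tend to zero, which proves \eqref{resolved}.

For \eqref{leak} in Case I, let $u\in V_i$ and $j>i$, and take $\eta=2^{-(i+j)/2}$. By \eqref{B1}, \eqref{B2} and \eqref{noloss},
\[
\|(I-P_j)S(t,s)u\|\le C_T\big((2^i\eta)^{1/2}+2^{-j}\eta^{-1}\big)\|u\|\le C_T2^{-(j-i)/4}\|u\|.
\]
The sum over $j>i$ is bounded, while $J\to\infty$. This gives \eqref{leak}.

In Case II there are finitely many pairs $i<j$. For each pair there is a $\vartheta$ with $\rho\vartheta<1$ such that $2^{-i}\ge h^\vartheta$ and $2^{-j}\le2h^{\rho\vartheta}$. Since $\rho>m/\gamma$, we can choose $\vartheta'>\vartheta$ and $\vartheta''$ with
\[
\vartheta'm/\gamma<\vartheta''<\rho\vartheta.
\]
Take $\eta=h^{\vartheta'}$ and the auxiliary mesh size $h'=1/\lceil h^{-\vartheta''}\rceil$. Let $u\in V_i$ with $\|u\|=1$. By \eqref{B4}, $S(t,s)u$ is within $o(1)$ of $w=S_{h'}(t,s)\Pi_{h'}u$, and $\|w\|\le C_T$. Since $2^{-j}/h'\to0$, the bound \eqref{B3} gives $\|(I-P_j)w\|=o(1)$. These estimates are uniform in $u$ and in $0\le t-s\le T$, and \eqref{leak} follows.

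\section{Proofs of Theorem~\ref{thm:inv} and Corollary~\ref{cor:eig}}

\subsection{Proof of Theorem~\ref{thm:inv}}\label{app:inv}

Let $R(\sigma)=(\Lc+\sigma)^{-1}$. For $\re\sigma>\kappa_0$, this is the Laplace transform of $S(t)$. Similarly, $R_h=(L+\kappa)^{-1}$ is the Laplace transform of $S_h(t)$ at $\kappa$. Splitting these integrals at $t=T$ and using \eqref{resolved}, we get
\begin{equation}\label{C1}
\|(R_h-R(\kappa))F\|\to0.
\end{equation}
The operator $I-R_hF$ maps $X_h$ to itself and is the identity on the orthogonal complement. By \eqref{woodbury}, we have on $X_h$
\[
\Lt^{-1}=(I-R_hF)^{-1}R_h,\qquad(I-R_hF)^{-1}=I+\Lt^{-1}F,
\]
whenever either inverse exists. It therefore suffices to prove the two claims for $I-R_hF$ on $X$.

The spectrum of $\Lc$ on $(-\infty,0]$ is compact and consists of isolated points, so it is finite. Let $E$ be the corresponding Riesz projection, which has finite rank. The function $R^0(\sigma)=R(\sigma)(I-E)$ extends holomorphically to a connected neighbourhood of $[0,\infty)$, where it satisfies the resolvent identity. Put $M=\max_{0\le\sigma\le\kappa}\|R^0(\sigma)\|$, and require $J\ge2\kappa M$.

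We show that the quantity $\lambda$ in \eqref{lambda}, formed with $R^0$, tends to zero. For each $h$, choose $b$ and unit vectors $x_c,y_c\in X$ such that the function
\[
g_h(\sigma)=\frac1J\sum_{c>b}\big\langle(I-P_{(c)})R^0(\sigma)P_{(b)}x_c,\,y_c\big\rangle
\]
equals $\lambda$ at $\sigma=b\delta$. These functions are holomorphic and bounded by $\|R^0(\sigma)\|$. For large real $\sigma$, write $R^0(\sigma)=R(\sigma)-ER(\sigma)$. The contribution of $R(\sigma)$ tends to zero by \eqref{leak} and the Laplace representation. The contribution of $ER(\sigma)$ tends to zero because $\max_{j\in\Jc}\|(I-P_j)E\|\to0$. By Vitali's theorem, $g_h\to0$ uniformly on $[0,\kappa]$, and so $\lambda\to0$. Lemma~\ref{lem:fact} now shows that
\[
U_h=I-R^0(\kappa)F
\]
has a uniformly bounded inverse for small $h$.

The operator $F$ is self-adjoint and tends strongly to $\kappa I$. Since $E$ has finite rank, both $FE$ and $EF$ tend to $\kappa E$ in norm. Using also $R^0(\kappa)E=0$ and \eqref{C1}, we obtain
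\begin{equation}\label{C2}
I-R_hF=U_hW+o(1),\qquad W=I-\kappa R(\kappa)E,
\end{equation}
in operator norm. The operator $W$ does not depend on $h$. It is the identity on the kernel of $E$, and it equals $(\Lc+\kappa)^{-1}\Lc$ on the range of $E$.

If $\Lc$ is invertible, so is $W$, and \eqref{C2} bounds $(I-R_hF)^{-1}$ uniformly. Otherwise $Wu=0$ for some $u\ne0$. Then $(I-R_hF)u\to0$, and the norm of the inverse tends to infinity.

\subsection{Proof of Corollary~\ref{cor:eig}}\label{app:eig}

We repeat the argument for $\Lc+z$ and $L+z$, with $\re z\ge\omega$ and with the projection $E$ of the corollary. Now
\[
R^0(z+\sigma)=\int_0^\infty e^{-(z+\sigma)t}S(t)(I-E)\,dt,\qquad\sigma\ge0,
\]
is bounded uniformly in $z$ and $\sigma$. We split this integral at $t=T$, and use \eqref{leak} together with $\max_{j\in\Jc}\|(I-P_j)E\|\to0$. This shows that $\lambda\to0$ uniformly in $z$. Since $\omega+\kappa>\kappa_0$, the limit \eqref{C1} is also uniform in $z$. The relation \eqref{C2} becomes
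\[
I-(L+z+\kappa)^{-1}F=U_h(z)\big(W(z)+o(1)\big),\qquad W(z)=I-\kappa(\Lc+z+\kappa)^{-1}E,
\]
uniformly in $\re z\ge\omega$, where $U_h(z)$ is holomorphic and invertible.

The left-hand side is singular exactly at the eigenvalues of $-\Lt$, and $W(z)$ is singular exactly at those of $-\Lc$, in both cases with their algebraic multiplicities. Moreover, $W(z)\to I$ as $|z|\to\infty$. Hence $W(z)^{-1}$ is bounded outside arbitrarily small discs around the finitely many eigenvalues of $-\Lc$ in the half-plane. For small $h$, the matrix $-\Lt$ therefore has no eigenvalue in the half-plane outside these discs.

Inside each disc we use the operator version of Rouch\'e's theorem \cite{GS}: if $W$ and $W'$ are holomorphic and Fredholm on a closed disc, and $\|W^{-1}(W'-W)\|<1$ on its boundary, then they have the same total multiplicity in the disc. This gives the same number of eigenvalues for $-\Lt$ and $-\Lc$, and completes the proof.

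\end{document}
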